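\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{ex}[defn]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[defn]{Remark}
\theoremstyle{plain}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Explicit solutions to quadratic BSDEs: a short proof]{A short proof of the explicit solution formula for quadratic BSDEs driven by matrix-valued affine processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Richter solves a large class of quadratic backward stochastic differential equations (BSDEs), driven by an affine jump-diffusion on the positive semidefinite matrices, in terms of a generalized Riccati equation. We derive the solution formula from the product rule and one trace identity, by writing the generator as a single block quadratic form. The computation also reveals a missing discount factor and a missing transpose in the original statement. The uniqueness asserted there is false without a restriction on the class of solutions. We prove uniqueness among affine solutions in general and, in the continuous case, among all solutions at bounded distance from the explicit one.
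\end{abstract}

\maketitle

\section{Introduction}

BSDEs go back to Bismut \cite{b73} in the linear case and to Pardoux and Peng \cite{pp90} in the Lipschitz case. Generators of quadratic growth were treated by Kobylanski \cite{k00}, and they arise naturally in utility maximization, see Hu et al.\ \cite{him05}. Closed formulas for the solutions are rare and usually rest on an affine structure of the forward process, as in the work of Hyndman \cite{h09} on term structure models.

A very general formula of this kind is the main theorem of Richter \cite[Theorem 3.3]{r14}. The forward process $X$ is an affine jump-diffusion on the cone of positive semidefinite matrices, the terminal condition is affine, and the generator is a sum of sixteen terms. The solution is an affine function of the state, with coefficients given by a generalized Riccati ordinary differential equation (ODE). Richter's proof applies It\^o's formula to the truncated decomposition of $X$, rearranges the jump integrals, and inserts the candidate into each term of the generator. Verification arguments in related settings were given later by Hyndman and Zhou \cite{hz14} for quadratic term structure models, by Dro and Gnabeyeu \cite{dg26} for affine Volterra processes, and by Bank et al.\ \cite{bbrrt26} for linear functionals of the Brownian signature. We know of no other proof of Richter's theorem itself.

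We keep Richter's affine ansatz and remove the term-by-term calculation. Apart from an affine function of $y$, the generator is one quadratic form $\Tr(VHV^\top)$ in the block row $V=(\sqrt x\ \ z\ \ \hat z)$ formed by the root of the state and the two Brownian controls. Along the ansatz the jump control is deterministic, hence so is $H$, and $V=\sqrt X\,P$ with a deterministic matrix $P$. Therefore
\[
\Tr(VHV^\top)=\Tr(X\,PHP^\top).
\]
This is linear in $X$, as is the drift of $X$ up to a constant, and the Riccati equation can be read off. Block notation for quadratic forms is of course familiar from linear-quadratic control. No result of \cite{r14} is used.

\medskip

The theorem cannot be proved exactly as printed, for two reasons. (All references to \cite{r14} are to the arXiv version of January 2012; we have not compared it with the journal version.) First, the formula needs small corrections, the main one being a discount factor. We prove the corrected formula for the whole class of processes and generators in \cite{r14}. Second, the solution is called unique, but the proof in \cite{r14} only shows that it is a solution, and uniqueness is false under the stated hypotheses, even among bounded solutions. What unique solvability of the ODE does give is uniqueness among affine solutions, and we obtain this from the same identity as existence.

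\medskip

Section \ref{sec:affine} recalls the dynamics of the forward process. Section \ref{sec:explicit} contains the theorem, its proof and the comparison with \cite{r14}. Section \ref{sec:unique}, which is not needed for the theorem, discusses uniqueness beyond affine solutions.

\section{Notation and decomposition of affine processes}\label{sec:affine}

Let $M_d$, $S_d$ and $S_d^+$ be the sets of real, symmetric, and positive semidefinite $d\times d$ matrices, and let $I$ be the identity. We put $\|q\|^2=\Tr(q^\top q)$ and $\sym(q)=\frac12(q+q^\top)$. Integrals in $\xi$ extend over $S_d^+\setminus\{0\}$, the horizon $T$ is finite, and $C$ denotes constants that may change from line to line.

Let $X$ be a conservative affine process on $S_d^+$ with admissible parameter set $(\alpha,b,\beta^{ij},m,\mu)$, relative to a bounded truncation function $\chi$ that equals the identity near $0$. We only need the following description from Cuchiero et al.\ \cite[Theorem 2.6]{cfmt11}. The matrix $b$ is symmetric, $B(x)=\sum_{i,j}\beta^{ij}x_{ij}$ is a linear map on $S_d$, the measure $m$ integrates $\|\xi\|\wedge1$, and $\mu$ is a finite $S_d^+$-valued measure. With
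\[
\bar\mu(d\xi)=\frac{\mu(d\xi)}{\|\xi\|^2\wedge1},\qquad M(x,d\xi)=\Tr\big(x\,\bar\mu(d\xi)\big),
\]
the jump measure $\mu^X$ of $X$ has compensator $\nu(dt,d\xi)=(m(d\xi)+M(X_t,d\xi))\,dt$. Possibly on an enlarged space there is a $d\times d$ Brownian motion $W$ such that, with $\Sigma^\top\Sigma=\alpha$,
\begin{align*}
dX_t&=\Big(b+\int\chi(\xi)\,m(d\xi)+B(X_t)\Big)dt+\sqrt{X_t}\,dW_t\,\Sigma+\Sigma^\top dW_t^\top\sqrt{X_t}\\
&\quad+\int\chi(\xi)\,(\mu^X-\nu)(dt,d\xi)+\int(\xi-\chi(\xi))\,\mu^X(dt,d\xi).
\end{align*}

As in \cite{r14}, we assume throughout that $\int_{\|\xi\|>1}\|\xi\|\,(m(d\xi)+M(x,d\xi))<\infty$ for all $x\in S_d^+$. Since $M(x,\cdot)\le\|x\|M(I,\cdot)$, this gives
\begin{equation}\label{eq:mom}
\int(\|\xi\|^2\wedge\|\xi\|)\,\big(m(d\xi)+M(x,d\xi)\big)\le C(1+\|x\|).
\end{equation}
So the last integral in $dX_t$ can be compensated as well, and
\begin{equation}\label{eq:X}
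\begin{split}
dX_t&=\big(\bar b+\bar B(X_t)\big)dt+\sqrt{X_t}\,dW_t\,\Sigma+\Sigma^\top dW_t^\top\sqrt{X_t}\\
&\quad+\int\xi\,(\mu^X-\nu)(dt,d\xi),
\end{split}
\end{equation}
where $\bar b=b+\int\xi\,m(d\xi)$ and $\bar B(x)=B(x)+\int(\xi-\chi(\xi))M(x,d\xi)$. The map $\bar B$ is linear, and $\bar B^*$ denotes its adjoint on $S_d$.

The second forward process is
\begin{equation}\label{eq:O}
dO_t=\big(o_1(t)+o_2(t)X_t\big)dt+\sigma(t)\sqrt{X_t}\,d\hat Q_t,
\end{equation}
where $o_1,o_2,\sigma:[0,T]\to M_d$ are continuous and $\hat Q$ is a $d\times d$ Brownian motion. The initial state $(X_0,O_0)$ is an arbitrary point of $S_d^+\times M_d$, and ``a.s.'' means almost surely for every initial state. We write the affine functions of the state as
\[
\ell_p(x,o)=\Tr(\Gamma x)+\Tr(Ao)+w,\qquad p=(\Gamma,A,w)\in E:=S_d\times M_d\times\R.
\]

The following lemma is used only for uniqueness.

\begin{lem}\label{lem:span}
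Let $\mathcal S$ be a finite set of initial states that affinely spans $S_d\times M_d$, and let $t\in[0,T]$ and $p\in E$. If $\ell_p(X_t,O_t)=0$ almost surely for each initial state in $\mathcal S$, then $p=0$.
\end{lem}

\begin{proof}
By \eqref{eq:X}, for large $C$ the process $e^{-Cs}(1+\Tr X_s)$ is a positive local supermartingale. Hence $\sup_{s\le T}\E\|X_s\|<\infty$, and with \eqref{eq:mom} the stochastic integrals in \eqref{eq:X} and \eqref{eq:O} are martingales. The mean $(\E X_s,\E O_s)$ thus solves the ODE $\dot x=\bar b+\bar B(x)$, $\dot o=o_1+o_2x$, whose flow consists of affine bijections. So $\ell_p$ vanishes on the image of $\mathcal S$ under an affine bijection, and $p=0$.
\end{proof}

\section{Explicit solutions of quadratic FBSDEs}\label{sec:explicit}

The mechanism is already visible in the Heston model. Let $dX_t=(b+\lambda X_t)dt+\sqrt{X_t}\,dW_t$ be scalar, and take the generator $c_1x+c_2z\sqrt x+c_3z^2$, a quadratic form in $(\sqrt x,z)$. The ansatz $Y_t=\Gamma(t)X_t+w(t)$ forces $(\sqrt{X_t},Z_t)=\sqrt{X_t}\,(1,\Gamma(t))$. The generator becomes $X_t(c_1+c_2\Gamma+c_3\Gamma^2)$, and it cancels the drift of $Y$ if
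\[
-\dot\Gamma=\lambda\Gamma+c_1+c_2\Gamma+c_3\Gamma^2,\qquad-\dot w=b\Gamma.
\]
With suitable notation the general case takes no longer.

\medskip

Fix $(u,a,v)\in E$ and consider the BSDE
\begin{equation}\label{eq:bsde}
Y_t=\ell_{(u,a,v)}(X_T,O_T)+\int_t^Tf(s,X_s,Y_s,Z_s,\hat Z_s,K_s)\,ds-(\mathcal M_T-\mathcal M_t),
\end{equation}
where
\begin{equation}\label{eq:M}
d\mathcal M_t=\Tr(Z_t^\top dW_t)+\Tr(\hat Z_t^\top d\hat Q_t)+\int K_t(\xi)\,(\mu^X-\nu)(dt,d\xi).
\end{equation}

\begin{defn}\label{def:sol}
A \emph{solution} consists of a real c\`adl\`ag adapted process $Y$, progressive $M_d$-valued processes $Z,\hat Z$ and a real predictable function $K$ such that, a.s., \eqref{eq:bsde} holds on $[0,T]$ and
\[
\int_0^T\big(\|Z_t\|^2+\|\hat Z_t\|^2+|f|\big)\,dt+\int_0^T\!\!\int\big(|K_t(\xi)|^2\wedge|K_t(\xi)|\big)\,\nu(dt,d\xi)<\infty .
\]
The controls $Z,\hat Z$ are identified up to $dt$-null sets, and $K$ up to $\nu$-null sets.
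\end{defn}

After collecting like terms, the generator of \cite{r14} reads
\begin{align*}
f(t,x,y,z,\hat z,k)&=\Tr(h_xx)+\Tr(zh_{z\sqrt x}\sqrt x)+\Tr(zc_{zz}z^\top)+\Tr(\hat zh_{\hat z\sqrt x}\sqrt x)\\
&\quad+\Tr(\hat zh_{\hat zz}z^\top)+\Tr(\hat zh_{\hat z\hat z}\hat z^\top)+h_yy+h_0 ,
\end{align*}
with coefficients that depend only on $t$ and on the function $k:S_d^+\to\R$:
\begin{equation}\label{eq:h}
\begin{split}
h_j&=c_j(t)+\int g_j(t,k(\xi))\,m(d\xi),\qquad j\in\{z\sqrt x,\ \hat z\sqrt x,\ \hat zz,\ \hat z\hat z,\ y,\ 0\},\\
h_x&=c_x(t)+\int g_x(t,k(\xi))\,m(d\xi)+\int g_M(t,k(\xi))\,\bar\mu(d\xi).
\end{split}
\end{equation}
The functions $c$ are continuous and the functions $g$ are Borel. They are real-valued for the indices $y,0,M$ and $M_d$-valued otherwise, and $c_0,g_0$ are called $c_t,g_t$ in \cite{r14}. The last integral enters $f$ as $\int g_M(t,k(\xi))M(x,d\xi)$, so $f$ does not change if $k$ is altered on a null set of $m+M(x,\cdot)$. In block form,
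\begin{equation}\label{eq:block}
\begin{gathered}
f=\Tr(VHV^\top)+h_yy+h_0,\\
V=\begin{pmatrix}\sqrt x&z&\hat z\end{pmatrix},\qquad
H=\begin{pmatrix}h_x&0&0\\ h_{z\sqrt x}&c_{zz}&0\\ h_{\hat z\sqrt x}&h_{\hat zz}&h_{\hat z\hat z}\end{pmatrix}.
\end{gathered}
\end{equation}

For $t\in[0,T]$ and $p=(\Gamma,A,w)\in E$, evaluate $H,h_y,h_0$ at $k(\xi)=\Tr(\Gamma\xi)$, let
\[
P=\begin{pmatrix}I&2\Gamma\Sigma^\top&\sigma^\top(t)A^\top\end{pmatrix},
\]
and define $\Theta(t,p)\in E$ by
\[
\Theta(t,p)=h_y\,p+\Big(\bar B^*(\Gamma)+\sym\big(PHP^\top+Ao_2(t)\big),\ 0,\ \Tr\big(\Gamma\bar b+Ao_1(t)\big)+h_0\Big).
\]
By a \emph{curve} we mean an absolutely continuous map $p:[0,T]\to E$ along which the integrals \eqref{eq:h} converge absolutely for a.e.\ $t$. (In \cite{r14} their convergence is a standing assumption.) A solution of the BSDE is \emph{affine} if $Y_t=\ell_{p(t)}(X_t,O_t)$ a.s.\ for some curve $p$, the same for all initial states.

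\begin{thm}\label{thm:main}
\textup{(i)} Suppose that the curve $p=(\Gamma,A,w)$ solves the generalized Riccati ODE
\begin{equation}\label{eq:ode}
-\dot p(t)=\Theta(t,p(t))\quad\text{for a.e. }t,\qquad p(T)=(u,a,v).
\end{equation}
Then the BSDE \eqref{eq:bsde} is solved by
\begin{equation}\label{eq:sol}
\begin{aligned}
Y_t&=\Tr(\Gamma(t)X_t)+\Tr(A(t)O_t)+w(t),& Z_t&=2\sqrt{X_t}\,\Gamma(t)\Sigma^\top,\\
K_t(\xi)&=\Tr(\Gamma(t)\xi),&\hat Z_t&=\sqrt{X_t}\,\sigma^\top(t)A^\top(t).
\end{aligned}
\end{equation}

\textup{(ii)} If $W$ and $\hat Q$ are independent, every affine solution arises in this way. In particular, if \eqref{eq:ode} has a unique solution, then \eqref{eq:sol} is the unique affine solution of \eqref{eq:bsde}.
\end{thm}

\begin{proof}
Let $p$ be any curve, and define $(Y,Z,\hat Z,K)$ by \eqref{eq:sol} and $\mathcal M$ by \eqref{eq:M}. The controls have the required integrability, by \eqref{eq:mom} and because $p$ and the paths of $X$ are bounded. Pairing the martingale parts of \eqref{eq:X} and \eqref{eq:O} with $\Gamma$ and $A$ gives exactly $d\mathcal M$, since
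\[
\Tr(\Gamma\sqrt X\,dW\,\Sigma)=\Tr(\Gamma\Sigma^\top dW^\top\sqrt X)=\tfrac12\Tr(Z^\top dW),\qquad A\sigma\sqrt X=\hat Z^\top.
\]
So the product rule yields
\begin{equation}\label{eq:prod}
dY=d\mathcal M+\Big[\ell_{\dot p}(X,O)+\Tr\big(\Gamma(\bar b+\bar B(X))\big)+\Tr\big(A(o_1+o_2X)\big)\Big]dt.
\end{equation}
Moreover $(\sqrt X\ \ Z\ \ \hat Z)=\sqrt X\,P$, so \eqref{eq:block} yields
\[
f=\Tr(X\,PHP^\top)+h_y\,\ell_p(X,O)+h_0 .
\]
By the definition of $\Theta$, the last two displays combine to
\begin{equation}\label{eq:key}
dY_t=d\mathcal M_t+\big[\ell_{r(t)}(X_t,O_t)-f\big]dt,\qquad r(t):=\dot p(t)+\Theta(t,p(t)).
\end{equation}

(i) Under \eqref{eq:ode} we have $r=0$ a.e.\ and $Y_T=\ell_{(u,a,v)}(X_T,O_T)$. Then $-f$ equals the bracket in \eqref{eq:prod}, which is integrable in $t$, and \eqref{eq:key} is \eqref{eq:bsde}.

(ii) Let $(Y,Z',\hat Z',K')$ be an affine solution with curve $p$. The canonical decomposition of the special semimartingale $Y$ is unique, so its local martingale part is $\mathcal M$. Comparing continuous parts gives $(Z',\hat Z')=(Z,\hat Z)$ by independence. Comparing jumps gives $K'=K$ $\mu^X$-a.e., hence $\nu$-a.e. Now \eqref{eq:bsde} and \eqref{eq:key} contain the same $f$, and so $\ell_{r(t)}(X_t,O_t)=0$ $dt\otimes\mathbb P$-a.e.\ for each initial state. Lemma \ref{lem:span} gives $r(t)=0$ for a.e.\ $t$. Applied at time $T$, it gives $p(T)=(u,a,v)$.
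\end{proof}

\begin{rmk}
Part (i) does not use the form \eqref{eq:h} of the coefficients. It holds for arbitrary measurable functions $H,h_y,h_0$ of $(t,k)$. Some assumption such as independence is needed in (ii), because for $\hat Q=W$ the martingale $\mathcal M$ determines only $Z+\hat Z$.
\end{rmk}

\subsection{Comparison with Richter's formulas}

Multiplying out the blocks gives
\[
PHP^\top=h_x+2\Gamma\Sigma^\top h_{z\sqrt x}+4\Gamma\Sigma^\top c_{zz}\Sigma\Gamma+\sigma^\top A^\top\big(h_{\hat z\sqrt x}+2h_{\hat zz}\Sigma\Gamma+h_{\hat z\hat z}A\sigma\big).
\]
Hence \eqref{eq:ode} is the system
\begin{align*}
-\dot\Gamma&=\sym\big(4\Gamma\Sigma^\top c_{zz}\Sigma\Gamma+\mathscr C\big)+\mathscr L\Gamma+\Gamma\mathscr L^\top+B^*(\Gamma)+\int\Tr\big(\Gamma(\xi-\chi(\xi))\big)\bar\mu(d\xi),\\
-\dot A&=h_yA,\\
-\dot w&=h_yw+h_0+\Tr(Ao_1)+\Tr(\Gamma b)+\int\Tr(\Gamma\xi)\,m(d\xi),
\end{align*}
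where
\begin{align*}
\mathscr L&=\tfrac12h_yI+h_{z\sqrt x}^\top\Sigma+\sigma^\top A^\top h_{\hat zz}\Sigma,\\
\mathscr C&=h_x+\sigma^\top A^\top h_{\hat z\hat z}A\sigma+\sigma^\top A^\top h_{\hat z\sqrt x}+Ao_2 .
\end{align*}
With \eqref{eq:h} inserted, the first and third equations are the two ODEs of \cite[Theorem 3.3]{r14}, and \eqref{eq:sol} is the solution given there, up to the following points.

\smallskip\noindent\emph{Discounting.}
In \cite{r14} the matrix $A(t)$ is the constant $a$. This agrees with our second equation if $a=0$ or $c_y=g_y=0$. In general one needs $A(t)=a\exp(\int_t^Th_y\,ds)$: if $A\equiv a$ and the other two equations hold, then \eqref{eq:key} leaves the error term $h_y\Tr(aO_t)\,dt$. For example, let $d=1$, $f=y$, $O_t=t$ and $(u,a,v)=(0,1,0)$. The printed formula gives $Y_t=t+e^{T-t}-1$, which violates $-\dot Y=Y$, whereas \eqref{eq:sol} gives $Y_t=Te^{T-t}$. Whenever the error term vanishes, \eqref{eq:key} proves the formula with constant $a$.

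\smallskip\noindent\emph{Transposition.}
In the terms containing $\sigma$, including $\hat Z$, the matrices $a$ and $a^\top$ are interchanged in \cite{r14}. This is immaterial for symmetric $a$. Otherwise the order in \eqref{eq:sol} is forced by the martingale part of $\Tr(aO)$.

\smallskip\noindent\emph{Symmetrization.}
The operator $\sym$ is absent in \cite{r14}, where $\Gamma$ is nevertheless required to be $S_d$-valued. Every $S_d$-valued solution of the equation without $\sym$ also solves the equation with it.

\smallskip\noindent\emph{The jump integral.}
In the BSDE of \cite{r14} this integral is misprinted as running over $[0,t]$. Moreover, $|K|$ is there required to be $\nu$-integrable. The control in \eqref{eq:sol} has this property whenever $\int(\|\xi\|\wedge1)M(I,d\xi)<\infty$, which holds for every admissible parameter set if $d\ge2$, by Mayerhofer \cite[Theorem 3.2]{m12}. For $d=1$ the jumps may have infinite variation, and then $K_t(\xi)=\Gamma(t)\xi$ in general satisfies only the weaker condition of Definition \ref{def:sol}.

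\section{Uniqueness beyond affine solutions}\label{sec:unique}

The word ``affine'' cannot be deleted from Theorem \ref{thm:main}(ii). In the next two examples $(u,a,v)=0$, all hypotheses of \cite[Theorem 3.3]{r14} hold, and $p=0$ is the only solution of \eqref{eq:ode}. The first is the classical phenomenon behind Dudley's theorem \cite{d77}, noted for BSDEs in \cite[Remark 2.1]{beo14}.

\begin{ex}
Let $f=0$. The process $1+\int_0^t(T-s)^{-1/2}d\hat Q^{11}_s$, $t<T$, is a Brownian motion run with a clock that tends to infinity. It therefore hits zero before time $T$. Stopped at that moment, it is the first component of a solution with $Y_0=1$.
\end{ex}

Integrability conditions on the solution do not repair this in general.

\begin{ex}
Let $d=1$ and $X=X_0+N$ for a standard Poisson process $N$, so that $m=\delta_1$ and the other parameters vanish. Let $f=g_0(k(1))$, where $g_0(s)=-s-\sgn(s)\sqrt{2|s|}$. Put $Z=\hat Z=0$ and
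\[
Y_t=(T-t)^2(-1)^{N_t},\qquad K_t=-2(T-t)^2(-1)^{N_{t-}}.
\]
Then $g_0(K_t)=-K_t+2(T-t)(-1)^{N_{t-}}$, and so
\[
dY_t=-2(T-t)(-1)^{N_{t-}}dt+K_t\,dN_t=-g_0(K_t)\,dt+K_t\,(dN_t-dt).
\]
This is a nonzero solution all of whose components are bounded.
\end{ex}

Without jumps there is a positive result. As in \cite{hz14}, we subtract the explicit solution, and we then use an exponential transform as in \cite{k00}. The change of measure is of the type studied in \cite{km10} and \cite[Section 4.2]{r14}, and we justify it by the usual non-explosion argument.

\begin{prop}
Let $m=\mu=0$, let $W$ and $\hat Q$ be independent, and let $(Y,Z,\hat Z)$ be given by \eqref{eq:sol} for a solution $p$ of \eqref{eq:ode}. If $(Y',Z',\hat Z')$ solves \eqref{eq:bsde} and $Y'-Y$ is bounded, then the two solutions coincide.
\end{prop}

\begin{proof}
Here $H$ and $h_y=c_y$ are continuous functions of time alone. Put $\rho_t=\exp(\int_0^tc_y\,ds)$ and
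\[
D=\rho\,(Y'-Y),\qquad U=\rho\begin{pmatrix}Z'-Z&\hat Z'-\hat Z\end{pmatrix},\qquad\mathbf W=\begin{pmatrix}W&\hat Q\end{pmatrix}.
\]
Expanding \eqref{eq:block} around $V=\sqrt X\,P$ gives
\[
dD=\Tr\big(U^\top(d\mathbf W-\zeta\,dt)\big)-q\,dt,\qquad D_T=0,
\]
where $\zeta$ consists of the last $2d$ columns of $\sqrt X\,P(H+H^\top)$, and $|q|\le\kappa\|U\|^2$ for a constant $\kappa>0$.

Let $L$ be the stochastic exponential of $\int\Tr(\zeta^\top d\mathbf W)$. Since $\|\zeta\|^2\le C\Tr X$, we have $d\langle L,\Tr X\rangle\le CL\Tr X\,dt$. So for large $C$ the process $e^{-Ct}L_t(1+\Tr X_t)$ is a positive local supermartingale. With $\tau_n=\inf\{t:\Tr X_t\ge n\}\wedge T$ it follows that
\[
\E\big[L_{\tau_n};\tau_n<T\big]\le e^{CT}(1+\Tr X_0)/n .
\]
Novikov's criterion gives $\E L_{\tau_n}=1$. Hence $\E L_T\ge1-\E[L_{\tau_n};\tau_n<T]\to1$, and $L$ is a martingale.

Under the equivalent measure with density $L_T$, the process $\mathbf W-\int\zeta\,dt$ is a Brownian motion, and $e^{\pm2\kappa D}$ has drift $e^{\pm2\kappa D}(2\kappa^2\|U\|^2\mp2\kappa q)\ge0$. Both exponentials are thus bounded submartingales with terminal value $1$, so both are at most $1$. Therefore $D=0$, and its quadratic variation shows that $U=0$.
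\end{proof}

\end{document}
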